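# (χ,b)-factors and theta lifts without the Siegel–Weil formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of C. Wu's theorem relating the (χ,b)-factors of the Arthur parameter of a metaplectic cusp form to its lowest occurrence in the theta correspondence. Earlier proofs rest on the doubling method and the regularized Siegel–Weil formula. We replace both by two elementary lemmas on Fourier coefficients and an averaging argument. Two complements, not used in the main proof, treat Wu's other results. We give a short proof of her period theorem, and we show by an example that her formula for the largest pole of the Eisenstein series needs an additional hypothesis.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$, and let $\psi$ be a nontrivial character of $F\backslash\mathbb A$. Let $X$ be a symplectic space of dimension $2n\ge2$. Let $\sigma$ be an irreducible genuine cuspidal representation of the metaplectic cover of $\mathrm{Sp}(X)(\mathbb A)$, and let $\chi$ be a quadratic idele class character, possibly trivial.

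Gan and Ichino [GI] attach to $\sigma$ a parameter $\phi_\psi(\sigma)=\boxplus_i(\tau_i,b_i)$. Here $\tau_i$ is a self-dual cuspidal representation of $\mathrm{GL}_{n_i}$ and $\sum n_ib_i=2n$. Let $S$ be a finite set containing the archimedean, even and ramified places. By the definition of the parameter,
$$L(s):=L^S_\psi(s,\sigma\times\chi)=\prod_i\prod_{j=0}^{b_i-1}L^S\Big(s+j-\frac{b_i-1}2,\ \tau_i\times\chi\Big).\tag{1}$$
A factor $(\chi,b)$ is called *maximal* if $b\ge b_i$ for all $i$.

We say that $\sigma$ *occurs* for a quadratic space $V$ if its theta lift to $\mathrm O(V)$ is nonzero. This means that $\int\theta_V(g,\Phi)\overline{\varphi(g)}\,dg\neq0$ for some $\varphi\in\sigma$ and some Schwartz function $\Phi$. Let $\mathrm{LO}=\mathrm{LO}_{\psi,\chi}(\sigma)$ be the least dimension of an odd-dimensional $V$ with $\chi_V=\chi$ for which $\sigma$ occurs.

The main theorem of [W] (Theorem 0.1, restated as Theorem 4.4) is the following.

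**Theorem 1.**
1. If $(\chi,b)$ is a factor of $\phi_\psi(\sigma)$, then $b\le n+1$.
2. If $(\chi,b)$ is a maximal factor, then $\mathrm{LO}\le 2n-b+1$.
3. If $\mathrm{LO}=2j+1<2n+2$, there is no maximal factor $(\chi,b)$ with $b>2n-2j$.
4. If $\mathrm{LO}>2n+2$, there is no maximal factor $(\chi,b)$.

We deduce it from a statement that does not involve the endoscopic classification.

**Theorem 2.** Suppose that $L(s)$ has a pole at $s_0$ with $\operatorname{Re}s_0>\frac12$, or that $s_0=\frac12$ and $L(s)$ does not vanish there. Then $s_0\in\frac12+\mathbb Z$, and $\sigma$ occurs for an odd-dimensional $V$ with $\chi_V=\chi$ and
$$n\le\dim V\le 2n+2-2s_0 .$$

*Proof of Theorem 1 from Theorem 2.* Let $(\chi,b)$ be maximal and put $s_0=(b+1)/2$. At $s=s_0$ every factor in (1) is evaluated at a real point $\ge1$, so none vanishes [JS1]. One of them is $\zeta^S$ at its pole. Theorem 2 therefore gives $\mathrm{LO}\le 2n+1-b$ and $n\le 2n+1-b$.

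The first inequality is part 2, and parts 3 and 4 follow from it. A factor with $b>n+1$ would be maximal because $\sum n_ib_i=2n$. So the second inequality gives part 1. ∎

### Previous proofs

Wu's proof follows Mœglin [M] and is surveyed in [W2]. It uses:

- (a) Langlands' theory of Eisenstein series and the Gindikin–Karpelevich formula;
- (b) the doubling construction;
- (c) the determination of the poles of Siegel Eisenstein series;
- (d) the regularized Siegel–Weil formula [KR, Ic], which identifies their residues with theta integrals;
- (e) for part 1, the irreducibility and involutivity of first theta lifts.

The shortest earlier route that I know is that of Kudla–Rallis [KR] and Yamana [Y]. It passes from the pole of $L(s)$ to a Siegel Eisenstein series through the doubling integral, and it still needs (b), (c) and (d).

### What is new

The new contribution is the proof, which occupies Sections 2–5. Of the list above it uses only (a). Its only input about theta functions is the construction of the Weil representation. In particular, it never integrates over an orthogonal group, and it uses no local theta correspondence and no structure theory of degenerate principal series.

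A pole of $L(s)$ produces a tower of square-integrable forms on larger metaplectic groups, each the constant term of the next, with $\sigma$ at the bottom. These forms have a common "weight" $m/2$. Bessel's inequality shows that their Fourier coefficients have rank at most $m$. Parseval's identity shows that a coefficient of top rank is a theta function. An averaging argument shows that some coefficient of rank $m$ is not orthogonal to $\sigma$.

Several ideas are borrowed. The towers are adelic versions of Freitag's stable modular forms [F]. Their construction by Eisenstein series follows Weissauer [Ws] and Mœglin [M]. Lemma 3 belongs to the theory of singular forms of Howe [H1] and Li [L]. Lemma 4 is a variant of Howe's relation between rank and decay of matrix coefficients [H2]. Both lemmas are proved here in full.

Section 6 proves Wu's period theorem without her orbit-by-orbit computation. Section 7 treats her Theorem 6.4. We prove all of it except one inequality, and we show that this inequality is false in general.

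## 2. Notation

For a symplectic space $W$ over $F$, let $G(W)$ be the adelic metaplectic group. Rational points and unipotent subgroups lift canonically to it. We write $[U]=U(F)\backslash U(\mathbb A)$, with volume one when $U$ is unipotent. Right translation is denoted by $\rho$.

A *form on $W$* is a smooth genuine function of moderate growth on $\mathrm{Sp}(W)(F)\backslash G(W)$. We do not require $K$-finiteness, and we identify $\sigma$ with its space of smooth vectors. These vectors are rapidly decreasing.

**Rank.** Write $W=H^k\perp W'$, where $H^k$ has symplectic basis $e_i,e_i^*$ for $1\le i\le k$. Let $U_k$ be the unipotent radical of the stabilizer of $\langle e_1,\dots,e_k\rangle$. It has the central subgroup $Z_k=\{\nu(B):B\in\mathrm{Sym}_k\}$, which commutes with $G(W')$. For $T\in \mathrm{Sym}_k(F)$ put
$$R_T(g)=\int_{[\mathrm{Sym}_k]}R(\nu(B)g)\,\psi(-\operatorname{tr}TB)\,dB .$$
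A form $R$ has *rank $\le m$* if $R_T\equiv0$ for every invertible $T$ of size greater than $m$. By Witt's theorem this does not depend on the choice of the $e_i$.

**Constant terms.** Suppose $W=\langle e,e^*\rangle\perp W'$. Let $N$ be the unipotent radical of the stabilizer of $Fe$. Let $\delta(t)$ scale $e$ by $t$ and $e^*$ by $t^{-1}$, where $t$ runs over the double cover of $\mathbb A^\times$. Put
$$R_N(g)=\int_{[N]}R(ug)\,du,\qquad CR=R_N|_{G(W')}.$$
For a genuine character $\eta$, we call $R$ *$\eta$-pure* if $R_N(\delta(t)g)=\eta(t)R_N(g)$ for all $t$ and all $g\in G(W)$. Rank and purity are preserved by right translation.

**Theta functions.** Let $W=H^k\perp W'$, and let $e_{k+1},\dots,e_{k+d}$ be a basis of a Lagrangian of $W'$. An invertible $T\in\mathrm{Sym}_k(F)$ is the Gram matrix of a basis $v_1,\dots,v_k$ of a quadratic space $V$. The quotient of $U_k$ by $\{\nu(B):\operatorname{tr}TB=0\}$ is the Heisenberg group of $V\otimes W'$.

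Thus $U_k(\mathbb A)\rtimes G(W')$ acts on $\mathcal S(V^d(\mathbb A))$ by the Schrödinger–Weil representation $\omega$. Put
$$\theta_V(h,\Phi)=\sum_{x\in V^d}(\omega(h)\Phi)(x).$$
Its restriction to $G(W')$ is the usual theta function. We use three standard facts [We; Ik, §1].

- **(T1)** The map $\Phi\mapsto\theta_V(\cdot,\Phi)$ is an $L^2$-isometry onto the smooth functions on $[U_k]$ that transform under $Z_k(\mathbb A)$ by $\psi(\operatorname{tr}TB)$. This is the Stone–von Neumann theorem.
- **(T2)** For $B\in \mathrm{Sym}_{k+d}(\mathbb A)$, the operator $\omega(\nu(B))$ multiplies $\Phi(x)$ by $\psi(\operatorname{tr}T_xB)$, where $T_x$ is the Gram matrix of $(v_1,\dots,v_k,x_1,\dots,x_d)$.
- **(T3)** For $\delta(t)$ attached to $e_{k+1}$, we have $(\omega(\delta(t))\Phi)(0)=\eta_V(t)\Phi(0)$. The character $\eta_V$ is genuine exactly when $k$ is odd, and then $\eta_V=\chi_\psi\chi_V|\cdot|^{k/2}$.

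Here $\chi_\psi$ is the usual genuine character defined by the Weil index. We allow $k=0$, in which case $R_T=R$ and theta functions are constants.

## 3. Two lemmas on Fourier coefficients

**Lemma 3.** Let $W=H^k\perp W'$ with $W'\ne0$. Let $R$ be a form on $W$ of rank $\le k$, and let $T\in\mathrm{Sym}_k(F)$ be invertible, with quadratic space $V$. Then there is a $\Phi$ such that
$$R_T=\theta_V(\cdot,\Phi)\quad\text{on }U_k(\mathbb A)\rtimes G(W').$$
Moreover, let $T\oplus0$ be $T$ padded with zeros to size $\frac12\dim W$. Then
$$R_{T\oplus0}(\delta(t)g)=\eta_V(t)R_{T\oplus 0}(g)\qquad(g\in G(W)),\tag2$$
and $R_{T\oplus0}\not\equiv0$ if $R_T\not\equiv0$.

*Proof.* By (T1), for each $g\in G(W')$ there is a unique $\Phi_g$ with $R_T(ug)=\theta_V(ug,\Phi_g)$ for all $u\in U_k(\mathbb A)$. It suffices to show that, for each fixed $\Phi'$, the function
$$p(g)=\langle\Phi_g,\Phi'\rangle=\int_{[U_k]}R_T(ug)\,\overline{\theta_V(ug,\Phi')}\,du$$
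is constant.

Write $Z_{k+1}=Z_k\times Z'\times Z''$. The factor $Z'\subset U_k$ corresponds to the off-diagonal entries of the last row and column. The factor $Z''\subset\mathrm{Sp}(W')$ corresponds to the last diagonal entry.

Expand $R_T$ and $\theta=\theta_V(\cdot,\Phi')$ in Fourier series along $Z_{k+1}$. Every index $T'$ that occurs has upper left block $T$ and is singular. For $R_T$ this is the rank hypothesis, and for $\theta$ it follows from (T2). Since $T$ is invertible, such a $T'$ is determined by its off-diagonal block. Parseval's identity on $[Z']$ therefore gives
$$D(h):=\int_{[Z']}R_T(yh)\overline{\theta(yh)}\,dy=\sum_{T'}R_{T'}(h)\overline{\theta_{T'}(h)} .$$
The right side is left invariant under $Z_{k+1}(\mathbb A)$. Now $p(g)=\int_{[U_k]}D(ug)\,du$, and $U_k$ normalizes $Z_{k+1}$. Hence $p$ is left invariant under $Z''(\mathbb A)$.

The function $p$ is also left invariant under $\mathrm{Sp}(W')(F)$. Symmetric matrices are spanned by those of rank one, so the group generated by the rational conjugates of $Z''(\mathbb A)$ contains two opposite Siegel unipotent radicals. This group is therefore dense in $G(W')$, and $p$ is constant.

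Finally, $T_x=T\oplus0$ only for $x=0$. So (T2) gives $R_{T\oplus0}(h)=(\omega(h)\Phi)(0)$ on $U_k(\mathbb A)\rtimes G(W')$. If $\Phi\neq0$, this is nonzero for some $h$, since $U_k(\mathbb A)$ contains the translations. The last two assertions follow by applying this formula and (T3) to the right translates of $R$. ∎

**Lemma 4.** Let $R$ be a square-integrable $\eta$-pure form on $\langle e,e^*\rangle\perp W'$, where $|\eta|=|\cdot|^{m/2}$ and $m\ge0$. Then $CR$ has rank $\le m$.

*Proof.* Let $e_1,\dots,e_k$ be a basis of an isotropic subspace of $W'$. Let $T$ be invertible of size $k$, and suppose that $A_R:=(R_N)_T$ is not identically zero. We must show $k\le m$. After a translation we may assume $A_R(1)\ne0$.

Fix a finite odd place $v$. Choose a lattice $\mathcal L\subset \mathrm{Sym}_k(F_v)$ so large that every element of $T+\mathcal L^\perp$ is invertible. Replace $R$ by the average of $\psi(-\operatorname{tr}TB)\rho(\nu(B))R$ over $B\in\mathcal L$. This does not change $A_R(1)$.

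Let $K_0$ be a small principal congruence subgroup at $v$ that fixes $R$. For $t\in F_v^\times$ with $|t|\le1$, put $R_t=\rho(\delta(t))R$. Implied constants below do not depend on $t$.

*A lower bound.* Let $Q^-$ be the stabilizer of $Fe^*$. Then $K_0=(K_0\cap N)(K_0\cap Q^-)$ and $\delta(t)^{-1}(K_0\cap Q^-)\delta(t)\subset K_0$. For $\kappa\in K_0$ and $g$ trivial at $v$, purity therefore gives
$$A_{R_t}(g\kappa)=A_R(\delta(t)g)=\eta(t)A_R(g).$$
Let $\lambda(R')$ be the integral of $A_{R'}(g\kappa)$ over $\kappa\in K_0$ and over $g$ in a small compact neighbourhood of $1$ away from $v$. The functional $\lambda$ is $K_0$-invariant. It is $L^2$-continuous, since it involves only integrations over compact sets. It satisfies
$$\lambda(R_t)=\eta(t)\lambda(R),\qquad \lambda(R)\ne0.\tag3$$

Consider the abelian group of elements
$$\nu(B,y)=\nu\begin{pmatrix}B&y\\ {}^ty&0\end{pmatrix},\qquad B\in\mathrm{Sym}_k(F_v),\ y\in F_v^k,$$
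written in the basis $e_1,\dots,e_k,e$. Its characters are $\psi(\operatorname{tr}T'B+2\,{}^t\beta y)$, indexed by pairs $(T',\beta)$. Choose a lattice $\mathfrak y$ with $\nu(0,\mathfrak y)\subset K_0$. Let $P$ be the spectral projection of this group, acting on $L^2$, onto the compact set
$$\Omega=(T+\mathcal L^\perp)\times\mathfrak y^\perp .$$
The vector $R_t$ transforms under $\nu(\mathcal L,0)$ by $\psi(\operatorname{tr}TB)$. So $PR_t$ is the average of $R_t$ over $\nu(0,\mathfrak y)$. Hence $\lambda(PR_t)=\lambda(R_t)$, and (3) gives $\|PR_t\|\gg|t|^{m/2}$.

*Many orthogonal copies.* For $\xi\in F_v^k$, let $x(\xi)$ be the element of the Levi factor $\mathrm{GL}_{k+1}$ that fixes the $e_i$ and sends $e$ to $e+\sum\xi_ie_i$. It normalizes our abelian group and acts on the characters by
$$(T',\beta)\mapsto(T',\beta+T'\xi).$$
The set $\Omega$ is compact and its matrices $T'$ are invertible. So there is a lattice $\mathfrak x$ such that the images of $\Omega$ under $\xi$ in distinct cosets of $\mathfrak x$ are disjoint. The corresponding conjugates of $P$ are mutually orthogonal projections.

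We have $\delta(t)^{-1}x(\xi)\delta(t)=x(t\xi)$. So $x(\xi)$ fixes $R_t$ whenever $x(t\xi)\in K_0$. Such $\xi$ meet $\gg|t|^{-k}$ cosets of $\mathfrak x$, and for each of them the conjugate projection of $R_t$ has norm $\|PR_t\|$. Bessel's inequality gives
$$\|R\|^2=\|R_t\|^2\gg|t|^{-k}\,|t|^{m}.$$
Letting $t\to0$ gives $k\le m$. ∎

## 4. A tower gives a theta lift

Put $X_k=H^k\perp X$, so that $X_k=\langle e_k,e_k^*\rangle\perp X_{k-1}$. On $X_k$, purity and the operator $C$ refer to the vector $e_k$.

A *tower over $\sigma$* of height $a$ and character $\eta$ is a sequence $\Pi_0,\dots,\Pi_a$ with the following properties:

- $\Pi_k$ is a space of square-integrable forms on $X_k$, stable under right translation;
- $0\neq\Pi_0\subset\sigma$;
- for $k\ge1$, the forms in $\Pi_k$ are $\eta$-pure and $C\Pi_k=\Pi_{k-1}$.

**Proposition 5.** Suppose that there is such a tower with $|\eta|=|\cdot|^{m/2}$, $m\ge0$ and $a\ge m+2$. Then $\sigma$ occurs for a quadratic space $V$ with $\eta_V=\eta$, and $\dim V=m\ge n$.

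*Proof.* By Lemma 4, the forms in $\Pi_k$ have rank $\le m$ for all $k<a$. Fix $0\ne\varphi\in\Pi_0$. For $R\in\Pi_k$ and $T\in\mathrm{Sym}_k(F)$ put
$$\ell_T(R)=\int_{[\mathrm{Sp}(X)]}R_T(g)\overline{\varphi(g)}\,dg .$$
Let $k\geq0$ be the least integer such that $\ell_{T'}=0$ on $\Pi_{k+1}$ for every invertible $T'$ of size $k+1$. By the rank bound, $k$ exists and $k\le m$. There is an invertible $T$ of size $k$ with $\ell_T\neq0$ on $\Pi_k$. This follows from minimality if $k>0$, and from $\varphi\in\Pi_0$ if $k=0$. Let $V$ be the quadratic space of $T$.

*Step 1: $\eta=\eta_V$.* For $R\in\Pi_{k+1}$, consider the form
$$g'\mapsto\int_{[\mathrm{Sp}(X)]}R(g'g)\overline{\varphi(g)}\,dg$$
on $H^{k+1}$. Its $T'$-th coefficient is $\ell_{T'}(\rho(g')R)$, so it has rank $\le k$. By (2),
$$\ell_{T\oplus0}(\rho(\delta(t))R)=\eta_V(t)\,\ell_{T\oplus0}(R)\qquad(R\in\Pi_{k+1}).\tag4$$

We now recover the constant term by averaging. Fix a finite place $v$, and let $N_1\subset N_2\subset\cdots$ be any compact open subgroups with union $N(F_v)$. Let $R^{(j)}\in\Pi_{k+1}$ be the average of the right translates of $R$ by $N_j$. We claim that
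$$\ell_T(CR)=\lim_{j\to\infty}\ell_{T\oplus0}(R^{(j)}).\tag5$$

Let $q\in Z_{k+1}(\mathbb A)G(X)$; this element normalizes $N(\mathbb A)$. The functions $u\mapsto R^{(j)}(uq)$ on the compact space $[N]$ are the averages of one continuous function over the groups $qN_jq^{-1}$. They are equicontinuous, because they are all invariant under $qN_1q^{-1}$ and the averaging commutes with translations away from $v$. Any limit of a subsequence is invariant under $N(F_v)$. It is then constant, because $N(F)N(F_v)$ is dense in $N(\mathbb A)$. Thus $R^{(j)}(q)\to R_N(q)$.

Also $|R^{(j)}(q)|\le\sup_{u\in[N]}|R(uq)|$, and this bound has moderate growth. Since $\varphi$ decreases rapidly, dominated convergence proves (5).

Conjugation by $\delta(t)$ replaces $(N_j)$ by another such sequence. So (4) and (5) give
$$\ell_T\big(C\rho(\delta(t))R\big)=\eta_V(t)\,\ell_T(CR).$$
By purity, the left side equals $\eta(t)\ell_T(CR)$. Since $\ell_T$ is nonzero on $C\Pi_{k+1}=\Pi_k$, we obtain $\eta=\eta_V$. In particular $k=m$.

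*Step 2: $\sigma$ occurs for $V$.* Choose $R\in\Pi_k$ with $\ell_T(R)\ne0$. It has rank $\le m=k$. By Lemma 3 with $W'=X$, we have $R_T=\theta_V(\cdot,\Phi)$ on $G(X)$. Hence
$$\int_{[\mathrm{Sp}(X)]}\theta_V(g,\Phi)\overline{\varphi(g)}\,dg=\ell_T(R)\ne0 .$$

*Step 3: $m\ge n$.* Let $r$ be the largest size of an invertible $T_0$ with $\varphi_{T_0}\not\equiv0$. Then $r\le m$. Suppose $r<n$. By Lemma 3, $\varphi_{T_0\oplus0}$ is nonzero and transforms under $\delta(t)$ by $\eta_{V_0}$, where $\dim V_0=r$. This character must be genuine, so $r$ is odd and $|\eta_{V_0}|=|\cdot|^{r/2}$ is unbounded. But $\varphi$ is bounded. Hence $n=r\le m$. ∎

## 5. A pole gives a tower

Let $Q_a\subset\mathrm{Sp}(X_a)$ be the stabilizer of $\langle e_1,\dots,e_a\rangle$. Let $B_a\subset Q_a$ be the stabilizer of the flag
$$\langle e_a\rangle\subset\langle e_a,e_{a-1}\rangle\subset\dots\subset\langle e_a,\dots,e_1\rangle .$$
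For $\kappa\in\mathbb C$, let $I_a(\kappa)$ be the $K$-finite representation obtained by *unnormalized* induction of $(\chi_\psi\chi|\cdot|^\kappa\circ\det)\otimes\sigma$ from $Q_a$. We realize it as a space of functions on $G(X_a)$.

For a standard section $f\in I_a(z+n+a)$, let $E_a(z,f)$ be its Eisenstein series. Let
$$M_a(z):I_a(z+n+a)\to I_a(n+1-z)$$
be the long intertwining operator. For $a=1$ the variable $z$ is the usual variable $s$. In general $s=z+(a-1)/2$.

We use the following general facts. The book [MW] includes covering groups, and $E_a$ is an iterated residue of Eisenstein series with cuspidal data on $B_a$.

- **(E1)** $E_a$ and $M_a$ converge for $\operatorname{Re}z>n+1$ and continue meromorphically. The only nonzero cuspidal component of $E_a(z,f)$ is its constant term along $B_a$. This constant term is $\sum_wM(w)f$, where $w$ runs over the signed permutations that keep the positive roots of $\mathrm{GL}_a$ positive. The operators $M(w)$ factor along reduced decompositions. [MW, II.1, IV.1]
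- **(E2)** An automorphic form is determined by its cuspidal components. It is square-integrable if the real parts of its cuspidal exponents are combinations of the simple roots with strictly negative coefficients. [MW, I.3.7, I.4.11]
- **(E3)** On sections spherical outside $S$, the operator $M_a(z)$ is the product of the local operators at $S$ and the Gindikin–Karpelevich factor [G]
$$c_a(z)=\frac{L(z)}{L(z+a)}\prod_{0\le i\le j<a}\frac{\zeta^S(2z+i+j)}{\zeta^S(2z+i+j+1)}.$$

A local intertwining operator does not vanish identically at any $z$, as one sees on sections supported in the open cell. So every pole of $c_a$ is a pole of $M_a$.

Call $z$ a *persistent pole* if $\operatorname{Re}z>0$ and $M_a$ has a pole at $z$ for infinitely many $a$. By (E1), a persistent pole has $\operatorname{Re}z\le n+1$.

**Proposition 6.** Suppose that $z$ is a persistent pole and that $z+1,z+2,\dots$ are not. Then there are towers over $\sigma$ of arbitrarily large height with character $\eta=\chi_\psi\chi|\cdot|^{n+1-z}$.

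*Proof.* Only finitely many of the points $z+j$, $j\geq1$, lie outside the region of convergence. So there is a $k_0$ such that $M_k$ is holomorphic at $z+j$ for all $k\ge k_0$ and all $j\ge1$. Take any $a\ge k_0+n+1$ for which $M_a$ has a pole at $z$. If $k<a$, then either $k\ge k_0$ or $a-k>n+1$. Therefore
$$M_k\text{ is holomorphic at }z+a-k\qquad(0\le k<a),\tag6$$
where $M_0$ is the identity.

Along $B_a$, the normalized exponent of $f$ at $e_i$ is $\lambda_i=z+a-i$. Each $w$ in (E1) changes the signs of exactly $e_1,\dots,e_k$, for some $k$. It factors as $w=w'w_k$ with lengths adding, where $w_k$ is the long element for $Q_k$ and $w'$ is a permutation. The restriction of any right translate of $f$ to $G(X_k)$ has inducing exponent $(z+a-k)+n+k$. Thus
$$M(w)f=M(w')\,M_k(z+a-k)f .$$
The operator $M(w')$ is a product of $\mathrm{GL}_2$ intertwining integrals at parameters $\lambda_i+\lambda_j$ with $i\ne j$. These parameters have real part at least $2\operatorname{Re}z+1>1$, so the integrals converge. By (6), every term of the constant term except $M_a(z)f$ is holomorphic at $z$.

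Choose $f$ so that $M_af$ has a pole at $z$. Then $E_a(\cdot,f)$ has a pole there too. Let $R\neq0$ be its leading Laurent coefficient. Its only cuspidal component is the leading coefficient of $M_af$, which is a nonzero element of $I_a(n+1-z)$.

Let $\Pi_a$ be the span of the right translates of $R$, and put $\Pi_{k-1}=C\Pi_k$. By transitivity of constant terms, $\Pi_k$ is spanned by translates of automorphic forms whose only cuspidal component is along $B_k$ and lies in $I_k(n+1-z)$. In particular $0\ne\Pi_0\subset\sigma$.

The normalized exponents of such a form $R'$ are $1-z-i$ for $1\le i\le k$. They all have negative real part, so $R'$ is square-integrable by (E2). Finally, all cuspidal components of $R'_N(\delta(t)\,\cdot)-\eta(t)R'_N$ vanish. So $R'$ is $\eta$-pure, again by (E2). ∎

**Proof of Theorem 2.** For large $a$, the Euler product $L(s_0+a)$ converges absolutely. If $\operatorname{Re}s_0>\frac12$, so do all the zeta factors in $c_a(s_0)$. If $s_0=\frac12$, the only exception is the numerator $\zeta^S(2z)$, which has a pole. In both cases $c_a$ has a pole at $s_0$. Hence $s_0$ is a persistent pole.

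Let $z$ be the last persistent pole in the sequence $s_0,s_0+1,\dots$. By Propositions 6 and 5, $\sigma$ occurs for a space $V$ with $\dim V\ge n$ and
$$\eta_V=\chi_\psi\chi|\cdot|^{n+1-z}.$$
By (T3), $\dim V$ is odd, $\chi_V=\chi$, and $\dim V=2n+2-2z$. Since $z-s_0$ is a nonnegative integer, the theorem follows. ∎

This completes the proof of Theorem 1.

## 6. First complement: the period theorem

Let $Y$ be an anisotropic quadratic space of odd dimension, and put $\chi=\chi_Y$. Let $Y_r$ be the sum of $Y$ and $r$ hyperbolic planes.

For $r\le2n$, choose a linearly independent tuple $x\in X^r$ whose Gram matrix $A$ has the maximal rank $2\lfloor r/2\rfloor$. For odd $r$, take $x_r$ orthogonal to the other vectors. Let $J_r\subset\mathrm{Sp}(X)$ and $J_r^+\subset\mathrm{Sp}(X_1)$ be the stabilizers of $x$. These are Wu's groups $J(Z,L)$ and $J(Z_1,L)$, with $\dim L\le1$ and $\dim X-\dim Z+\dim L=r$.

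**Theorem 7** ([W, Theorem 0.5 and Corollary 6.3]). Suppose that $\sigma$ first occurs in this Witt tower at $Y_r$, and put $s_0=n+1-\frac12\dim Y_r$.

1. $E_1(s,f)$ has a pole at $s_0$ for some $f$.
2. Suppose $s_0>0$. Let $r'\le r$ and $s_1>0$, and let $\mathcal E$ be the residue of $E_1(s,f)$ at $s_1$. Then $\int_{[J^+_{r'}]}\mathcal E(g)\overline{\theta_Y(g,\Phi)}\,dg$ converges absolutely. It is nonzero for some $f$ and $\Phi$ exactly when $(r',s_1)=(r,s_0)$.

We use three further published inputs.

- The first nonzero theta lift of $\sigma$ in a Witt tower is cuspidal [R].
- A nonzero cusp form on $\mathrm O(Y_r)$ has a nonzero Fourier coefficient of maximal rank along $\wedge^2F^r$ [L]. Here $\wedge^2F^r$ lies in the unipotent radical of the stabilizer of a maximal isotropic subspace.
- The truncation $\Lambda^cE_1$ is rapidly decreasing, and the positive poles of $E_1$ are simple [MW, I.2.13, IV.3.11].

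*Proof. Step 1: an inner product.* Let $\Theta=\theta_{Y_{r'}}(\cdot,\Phi)$ on $G(X_1)$, where $r'\le r$. In the mixed model, $\Theta$ is a sum over $y\in Y_{r'}$ of theta functions on $X$. Integration over $[N]$ kills the terms with $y$ anisotropic. It turns the term of an isotropic $y\ne0$ into a theta function for $y^\perp/Fy\cong Y_{r'-1}$, which is orthogonal to $\sigma$. It preserves the term $y=0$, which transforms under $\delta(t)$ by $\eta_{Y_{r'}}$.

Hence only $y=0$ contributes to
$$\langle f,\Theta\rangle=\int_K\int_{[\mathrm{Sp}(X)]}f(g\kappa)\overline{\Theta_N(g\kappa)}\,dg\,d\kappa .$$
This pairing vanishes for $r'<r$ and is not identically zero for $r'=r$.

For large $\operatorname{Re}s$, the truncation $\Lambda^cE_1$ is the sum over $Q_1(F)\backslash\mathrm{Sp}(X_1)(F)$ of
$$f\cdot1_{|t|\le c}-M_1(s)f\cdot1_{|t|>c},$$
where $t$ is the $\mathrm{GL}_1$ coordinate in the Iwasawa decomposition. Unfolding and integrating over $t$ gives, for suitably normalized measures,
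$$\int_{[\mathrm{Sp}(X_1)]}\Lambda^cE_1(s,f)\,\overline\Theta=\frac{c^{s-s_0}}{s-s_0}\langle f,\Theta\rangle-\frac{c^{-s-s_0}}{s+s_0}\langle M_1(s)f,\Theta\rangle .\tag7$$
This identity continues meromorphically. Take $\langle f,\Theta\rangle\neq0$, and note that $s_0\ne0$. If $E_1(s,f)$ were holomorphic at $s_0$, then $M_1(s)f$ and the left side of (7) would be too. This contradicts (7) and proves part 1.

*Step 2: the lift of the residue.* Now let $s_0,s_1>0$. On a Siegel set with torus coordinates $t\gg t_1\gg\dots\gg t_n\gg1$, the standard estimate [MW, I.4.1] gives
$$|\mathcal E(g)|\ll t^{\,n+1-s_1}(t_1\cdots t_n)^{-D}\quad\text{for every }D.$$
For Schwartz functions $\Phi_1,\Phi_2$ we also have
$$|\theta_Y(g,\Phi_2)|\sum_{x'\in X_1^{r'}}|\Phi_1(g^{-1}x')|\ll(t\,t_1\cdots t_n)^{n+1-s_0},$$
and $\Theta$ satisfies the same bound. The measure contributes $t^{-2n-2}$. So the product of the two bounds is integrable, with total exponent $-s_0-s_1$ in $t$.

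Take residues in (7) and let $c\to\infty$. This gives
$$\int_{[\mathrm{Sp}(X_1)]}\mathcal E\,\overline\Theta=\begin{cases}\langle f,\Theta\rangle&\text{if }(r',s_1)=(r,s_0),\\0&\text{otherwise.}\end{cases}$$
Thus the theta lift of $\mathcal E$ to $\mathrm O(Y_{r'})$ is zero in the second case. In the first case it is a finite sum of first lifts of $\sigma$. It is then cuspidal and, for suitable data, nonzero. By [L], its $A$-th Fourier coefficient is nonzero.

*Step 3: that coefficient is the period.* In the other mixed model,
$$\theta_{Y_{r'}}(g,\Phi_1\otimes\Phi_2)=\theta_Y(g,\Phi_2)\sum_{x'\in X_1^{r'}}\Phi_1(g^{-1}x').$$
Take $x$ and $A$ of size $r'$. The $A$-th Fourier coefficient retains the tuples with Gram matrix $A$. The independent ones form the orbit of $x$, by Witt's theorem. Dependent ones exist only for odd $r'$, and they have last entry zero. They contribute a coefficient of the lift to $Y_{r'-1}$, which vanishes.

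So the $A$-th coefficient of the lift of $\mathcal E$ is
$$\int_{J^+_{r'}(\mathbb A)\backslash\mathrm{Sp}(X_1)(\mathbb A)}\Phi_1(g^{-1}x)\int_{[J^+_{r'}]}\theta_Y(hg,\Phi_2)\overline{\mathcal E(hg)}\,dh\,dg .$$
The bounds in Step 2 justify this unfolding. They are uniform under right translation by compact sets, so the inner integral converges absolutely and locally uniformly for every $g$. Since $\Phi_1$ is arbitrary, the coefficient vanishes for all data exactly when the periods of all translates vanish.

The period of $\rho(g)\mathcal E$ is $K$-finite and $Z(\mathfrak g)$-finite in $g$, hence real analytic in $g_\infty$. If it is not identically zero, some derivative at a finite-adelic point is nonzero. So a $K$-finite section gives a nonzero period. This proves part 2. ∎

Step 3 applies equally to $\sigma$ on $X$. It shows that $r$ is the least index for which $\sigma\otimes\overline{\theta_Y}$ has a nonzero $J_r$-period. Hence Theorem 7 also contains Theorems 6.1 and 6.2 of [W], whose hypotheses are stated in terms of these periods.

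## 7. Second complement: the largest pole of $E_1$

Let $s_0$ be the largest positive pole of $E_1$. Theorem 6.4 of [W] asserts that
$$s_0\in\tfrac12+\mathbb Z,\qquad s_0\le\tfrac n2+1,\qquad \mathrm{LO}=2n+2-2s_0 .$$

The first two assertions follow from Theorem 1. The residue at $s_0$ lies in the discrete spectrum, so it has a parameter [GI]. The associated isobaric sum is that of $\sigma$ together with $\chi|\cdot|^{\pm s_0}$. Isobaric decompositions are unique [JS2], and each factor $(\chi,b)$ has $b$ even and contributes the exponents $\pm\frac12,\dots,\pm\frac{b-1}2$. Hence either $s_0=\frac12$, or $(\chi,2s_0-1)$ is a factor of $\phi_\psi(\sigma)$. Now apply part 1 of Theorem 1.

Part 1 of Theorem 7 gives $\mathrm{LO}\ge2n+2-2s_0$. Equality holds whenever $L(s)$ satisfies the hypothesis of Theorem 2 at $s_0$. Without such a hypothesis it can fail.

**Proposition 8.** For $F=\mathbb Q$ and $n=3$, there are $\sigma$ and $\chi$ such that $E_1$ has a pole at $\frac12$ but $\mathrm{LO}\ge9$.

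The asserted equality would give $\mathrm{LO}\le7$.

*Proof.* Let $\tau$ be the representation attached to Ramanujan's $\Delta$. Write $\tau_p=I(\mu_p,\mu_p^{-1})$, with $\mu_p$ unitary and unramified. Ikeda and Yamana [IY, Theorem 1.1, with $\kappa=6$ and $m=3$] construct a cuspidal $\sigma$ on $\mathrm{Mp}_6$, holomorphic of weight $15/2$. Each $\sigma_p$ is a submodule of the genuine degenerate principal series induced from $\mu_p\circ\det$.

Put $\tau'=\tau\otimes\chi_{-4}$ and $S=\{2,\infty\}$. We can choose $\chi$, absorbing the fixed quadratic twist that comes from the normalization of the Weil index, so that
$$L(s)=L^S(s-1,\tau')\,L^S(s,\tau')\,L^S(s+1,\tau').$$
This function is entire. It vanishes at $\frac12$, because $\tau'$ has root number $\chi_{-4}(-1)=-1$.

The complete $L$-function is then holomorphic at $\frac32,\frac52,\frac72$ and zero at $\frac12$. Indeed, $\sigma_\infty$ is a discrete series representation, so its local factor is holomorphic for $\operatorname{Re}s>0$. The characters inducing $\sigma_2$ have integral real exponents, so by multiplicativity any pole of its local factor has integral real part.

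Yamana [Y, Theorem 2 and §10] shows that a first occurrence in dimension $m<2n+1$ forces a pole of the complete $L$-function at $n+1-\frac m2$. He also shows that a first occurrence in dimension $2n+1$ forces it to be nonzero at $\frac12$. (The conventions are matched in [W, Remark 2.2].) Hence $\mathrm{LO}\ge9$.

On the other hand, the central zero cancels in
$$c_1(s)=\frac{L^S(s-1,\tau')}{L^S(s+2,\tau')}\cdot\frac{\zeta^S(2s)}{\zeta^S(2s+1)} .$$
In classical normalization, $L^S(-\frac12,\tau')=L(5,\Delta\otimes\chi_{-4})$. The functional equation relates this value to the absolutely convergent Euler product at $7$, so it is nonzero. Thus $c_1$ has a pole at $\frac12$, and so do $M_1$ and $E_1$. ∎

In this example $E_1$ has a positive pole, but by Propositions 5 and 6 there is no persistent pole. The step of [W] that fails is therefore Proposition 3.1, which asserts that the largest pole of $E_1$ persists in every $E_a$. The proof of Theorem 1 in [W] passes through that proposition. The proof given here does not.
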